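\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\br}[1]{[\![#1]\!]}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Construction of Global Weak Schr\"odinger Maps into Negatively Curved Targets in Dimensions Three and Higher}
\author{Claude}
\date{Autonomous unpublished manuscript}
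\maketitle

\begin{abstract}
We construct global weak solutions of the Schr\"odinger map equation on the flat torus of any dimension $d\ge3$, for arbitrary data of finite energy. The target is any closed K\"ahler manifold that has negative sectional curvature or is locally symmetric of noncompact type; closed hyperbolic surfaces are the basic examples. The solutions are continuous in $H^1$ and have bounded energy, and there are infinitely many for each datum. A finite difference scheme, averaged by centers of mass, gives a smooth map whose residual is controlled by the energy. The residual is then removed by convex integration, using a time-periodic building block whose effect is determined by the sign of the holomorphic sectional curvature.
\end{abstract}

\section{Introduction}

In the continuum theory of ferromagnets the magnetization is a field $u$ of unit vectors, and its spatial variation is measured by the exchange energy
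\[
E[u]=\frac12\int|\nabla u|^2 .
\]
Without damping, the field precesses according to the Landau--Lifshitz equation $\partial_tu=u\wedge\Delta u$. Since $u\wedge$ is the complex structure of $S^2$, the same law makes sense for any K\"ahler target. Next to the sphere, the most studied case is that of constant negative curvature, the hyperbolic Heisenberg model.

Let $(\N,g,J)$ be a closed connected K\"ahler manifold and let $\T=\R^d/\Z^d$. The Cauchy problem for Schr\"odinger maps asks for $u:[0,\infty)\times\T\to\N$ with
\begin{equation}\label{sm}
\partial_tu=J\tau(u),\qquad u(0)=u_0,
\end{equation}
where $\tau(u)$ is the tension field. We will use two other forms of this equation. Embed $\N$ isometrically in $\R^L$, let $P(p)$ be the orthogonal projection onto $T_p\N$, and put $\JJ(p)=JP(p)$. Then \eqref{sm} reads
\begin{equation}\label{weak}
\partial_tu=\partial_i\big(\JJ(u)\partial_iu\big)-\big(\partial_i\JJ(u)\big)\partial_iu .
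\end{equation}
A \emph{weak solution} is a map in $L^\infty_{loc}((0,\infty);H^1(\T,\N))$ that satisfies \eqref{weak} in distributions. For a smooth map we define the \emph{residual}
\begin{equation}\label{res}
\Res(u)=\tau(u)+J\partial_tu=P(u)\Delta u+\JJ(u)\partial_tu .
\end{equation}
The two sides of \eqref{weak} differ by $-J\Res(u)$, so the equation says that $\Res(u)=0$.

We are concerned with global existence for large data when $d\ge3$, where the energy is supercritical. Our main result is the following.

\begin{theorem}\label{main}
Let $d\ge3$, and assume that either
\begin{itemize}
\item[(a)] $\N$ has negative sectional curvature, or
\item[(b)] $\N$ is locally symmetric of noncompact type.
\end{itemize}
There is $C=C(\N,d)$ such that for every $u_0\in H^1(\T,\N)$ and every $\delta>0$ there are infinitely many weak solutions $u\in C([0,\infty);H^1(\T,\N))$ with
\[
u(0)=u_0,\qquad \sup_{t\ge0}E[u(t)]\le C\,E[u_0]+\delta .
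\]
\end{theorem}

Smooth solutions exist for a short time for every target, by Ding and Wang \cite{DW} and McGahagan \cite{McG}. On $\T$, Tu and Zhou \cite{TZ} recently lowered the required regularity to $H^s$, $s>d/2+5/6$. On $\R^d$, data that are small in the critical Sobolev space give global solutions \cite{BIKT,Li}. For large data, global weak solutions into $S^2$ were obtained by Sulem, Sulem and Bardos \cite{SSB} on $\R^d$ and by Wang \cite{W} on closed manifolds. Compact Hermitian symmetric spaces are treated in \cite{DWW,NSVZ}. The work closest to ours is that of Nahmod, Shatah, Vega and Zeng \cite{NSVZ}, who also construct global weak solutions into the hyperbolic plane, in two space dimensions. To our knowledge, no global existence result for arbitrary data was known in dimension $d\ge3$ for any negatively curved target. For wave maps, the corresponding question for general targets is recorded as open in \cite{GW}.

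Theorem \ref{main} settles existence on $\T$ for negatively curved targets and for all compact quotients of bounded symmetric domains. It has three limitations. We do not obtain the energy inequality $E[u(t)]\le E[u_0]$, we do not treat the domain $\R^d$, and we do not treat arbitrary K\"ahler targets.

The main obstacle is the last term of \eqref{weak}, which is quadratic in the gradient. For compact symmetric targets it is avoided by using Killing fields to write the equation as a system of conservation laws. Our targets have no nonzero Killing fields, and those of the universal cover are unbounded. In fact the set of weak solutions is not closed under weak convergence, as Theorem \ref{hprin} will show. We therefore turn to convex integration, which meets two further difficulties. Convexity of the distance rules out time-independent building blocks of the kind we need (Remark \ref{static}). Also, the iteration has to start from a smooth map whose residual stays bounded in $L^1$ as $t\to0$, although $u_0$ is only in $H^1$.

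The construction has three ingredients:
\begin{itemize}
\item[(i)] a finite difference scheme that conserves a discrete energy;
\item[(ii)] an averaging of the discrete solutions at a time-dependent scale, which gives the smooth starting map;
\item[(iii)] a time-periodic profile that cancels a given force and leaves a strictly smaller one.
\end{itemize}
Finite differences were used for $S^2$ in \cite{SSB}. Ko \cite{Ko} used them for the damped equation in the plane with general surfaces as targets, deriving the scheme from a discrete energy; we use an intrinsic version of that scheme. The averages are Riemannian centers of mass \cite{Kar}. The iteration follows the pattern of Nash \cite{Nash} and of De Lellis and Sz\'ekelyhidi \cite{DS}, and Wiedemann \cite{Wie} used convex integration to obtain existence for all data for the Euler equations. The size and spacing of our profiles is the critical one of Cioranescu and Murat \cite{CM}. An earlier construction of weak solutions by inserting infinitely many small structures is due to Rivi\`ere \cite{Riv}, for harmonic maps into spheres.

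Section \ref{discrete} sets up (i). Section \ref{smooth} treats smooth data, for which only (iii) is needed and negative holomorphic sectional curvature suffices. Section \ref{finite} carries out (ii) and proves Theorem \ref{main}.

\section{The Discrete Setting}\label{discrete}

\subsection{Notation and Definitions}

Constants $C,c>0$ depend only on $\N$ and $d$, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. Our curvature convention is such that $H(e)=\ip{R(e,Je)Je}{e}$ is the holomorphic sectional curvature of a unit vector $e$. A complex number $a+ib$ acts on tangent vectors as $a+bJ$.

In this section we assume (a) or (b). The universal cover $X$ is then a Hadamard manifold. Let $\iota:X\to\N\subset\R^L$ be the covering map. For $p,q\in X$ set
\[
\varrho=\dist(p,q),\qquad \hat\varrho=\min(\varrho,1),\qquad \log_pq=\exp_p^{-1}q,
\]
\[
A=-\nabla_p\log_pq:T_pX\to T_pX,\qquad B=\nabla_q\log_pq:T_qX\to T_pX .
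\]
Thus $A$ is the Hessian of $\varrho^2/2$ in $p$. We write $|\xi|_A^2=\ip{A\xi}{\xi}$.

Let $1/h$ be a positive integer. A \emph{grid map} is a map $w:h\Z^d\to X$ that is equivariant under some homomorphism from $\Z^d$ to the deck group. Neighboring values are joined by geodesics, which we call edges. Put
\[
m_{y,i}=\frac{\dist(w_y,w_{y+he_i})}{h},\qquad m_y^2=\sum_im_{y,i}^2,\qquad
\tau_y=\frac1{h^2}\sum_{i,\pm}\log_{w_y}w_{y\pm he_i}.
\]
The periodic functions $m$ and $\iota w$ are regarded as piecewise constant functions on $\T$.

\subsection{Basic Inequalities}

Values at nearby grid points may be far apart in $X$, so we need bounds that hold at all distances. The next lemma is proved in Appendix A.

\begin{lemma}\label{distance}
For all $p,q\in X$ and $\xi,\omega\in T_pX$,
\begin{gather}
A\ge I,\qquad |A-I|\le C\varrho\hat\varrho,\qquad |B|\le1,\qquad |BJ-JB|\le C\hat\varrho^{\,2},\label{d1}\\
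|\nabla_qB|\le C\hat\varrho,\label{d2}\\
|\nabla_pA|\le C\varrho,\qquad
|\ip{(\nabla_\xi A)\xi}{\omega}|\le C\big(|\xi|_A^2|\omega|+|\xi|\,|\xi|_A|\omega|_A\big).\label{d3}
\end{gather}
\end{lemma}

Summation by parts takes the following form. Let $S$ be a one-form on $X$ with values in a fixed Euclidean space, and let $\eta_y$ be finitely supported weights. Then
\begin{equation}\label{sbp}
\Big|\sum_y\eta_yS(w_y)\tau_y\Big|\le\sum_{y,i}\Big(\frac{|\eta_{y+he_i}-\eta_y|}{h}\,|S(w_y)|\,m_{y,i}
+|\eta_{y+he_i}|\,m_{y,i}^2\sup_{\text{edge}}|\nabla S|\Big).
\end{equation}
Indeed, parametrize the edge from $w_y$ to $w_{y+he_i}$ by $\gamma:[0,h]\to X$. It contributes $h^{-1}(\eta_yS\gamma'(0)-\eta_{y+he_i}S\gamma'(h))$ to the sum on the left, and $\gamma'$ is parallel, of length $m_{y,i}$. If $\eta$ is periodic and $S$ is invariant under the deck group, \eqref{sbp} also holds with both sums taken over one period.

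\subsection{Constructing Discrete Approximations}

The Hamiltonian system of the discrete energy $\frac12\|m\|_2^2$ is
\begin{equation}\label{ode}
\partial_tw_y=J\tau_y .
\end{equation}
It preserves equivariance, so it is a finite system of ordinary differential equations. The derivative of the discrete energy is $-h^d\sum\ip{\tau_y}{J\tau_y}=0$. Hence the velocities stay bounded and the solutions are global.

\begin{lemma}\label{approx}
Let $u_0\in H^1(\T,\N)$. There are solutions $w^k$ of \eqref{ode}, with grid sizes $h_k\to0$, such that:
\begin{itemize}
\item[(1)] $\|m^k(t)\|_2$ is independent of $t$ and tends to $\|\nabla u_0\|_2$;
\item[(2)] $\iota w^k(0)\to u_0$ in $L^2$, and for every smooth $\varphi$ the functions $t\mapsto\int\varphi\,\iota w^k(t)$ are Lipschitz, uniformly in $k$;
\item[(3)] if $M(t)\to\infty$ as $t\to0$, then
$\displaystyle\lim_{t\to0}\limsup_{k\to\infty}\|m^k(t)1_{\{m^k(t)>M(t)\}}\|_2=0$.
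\end{itemize}
\end{lemma}

\begin{proof}
By Hang and Lin \cite{HL}, smooth maps are dense in $H^1(\T,\N)$ if $\pi_j(\N)=0$ for $2\le j\le d-1$. This applies because $X$ is contractible. Take smooth maps converging to $u_0$, lift them to $X$, and let $w^k(0)$ be their restrictions to sufficiently fine grids. This gives (1) and the first part of (2). The second part is \eqref{sbp} with $S=d\iota\circ J$.

For (3), consider any sequences $t_j\to0$ and $k_j\to\infty$. Write $m^j=m^{k_j}(t_j)$, and let $D^j$ be the forward difference gradient of $\iota w^{k_j}(t_j)$. Then $|D^j|\le m^j$. By (1) and (2), $D^j\to\nabla u_0$ weakly in $L^2$, while $\|m^j\|_2\to\|\nabla u_0\|_2$. So $D^j$ converges strongly, and
\[
\big\|m^j-|D^j|\big\|_2^2\le\|m^j\|_2^2-\|D^j\|_2^2\to0 .
\]
Thus $m^j$ converges in $L^2$ and $(m^j)^2$ is uniformly integrable. If (3) failed, we could choose sequences contradicting this.
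\end{proof}

\section{Smooth Data}\label{smooth}

In this section $d\ge3$, and we assume only that $H<0$ on $\N$. This holds in both cases of Theorem \ref{main}. We will show that every smooth path of maps is close to a weak solution, at a cost in energy that is proportional to its residual.

\begin{theorem}\label{hprin}
Let $v:(0,\infty)\times\T\to\N$ be smooth and let $\theta:(0,\infty)\to(0,1]$ be continuous. There is a weak solution $u\in C((0,\infty);H^1(\T,\N))$ such that for all $t>0$,
\[
\|u(t)-v(t)\|_2\le\theta(t),\qquad
\|\nabla u(t)-\nabla v(t)\|_2\le C\|\Res(v)(t)\|_1^{1/2}+\theta(t).
\]
\end{theorem}

\subsection{The Building Block}

Let $G=c_d|x|^{2-d}$ be the fundamental solution of $-\Delta$ on $\R^d$. Fix a smooth radial function $\beta\ge0$ with $\int\beta=1$ and $\{\beta>0\}=\{|x|<1/2\}$. Let $\phi=G*\beta$, so that $\phi=G$ for $|x|\ge1/2$.

Let $\mathsf O$ be the rotation by $\pi/2$ in the $(x_1,x_2)$ plane. Choose a nonzero real $\psi_0\in C_c^\infty(\{|x|<1/2\})$ such that the four functions $\psi_k=\psi_0\circ\mathsf O^k$ have disjoint supports. Let $\Sigma$ be the union of these supports. Define $Z=a+ib$ by
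\[
a=\phi-\sum_{k=0}^3\Delta\psi_k\,\sin\Big(t+\frac{k\pi}2\Big),\qquad
b=\sum_{k=0}^3\psi_k\cos\Big(t+\frac{k\pi}2\Big).
\]
Then $\partial_ta=-\Delta b$. Consequently $\Delta Z+i\partial_tZ$ is real:
\begin{equation}\label{F}
\Delta Z+i\partial_tZ=\Delta a-\partial_tb=-F,\qquad
F=\beta+\sum_k(\Delta^2\psi_k-\psi_k)\sin\Big(t+\frac{k\pi}2\Big).
\end{equation}
We take $\psi_0$ so small that $F\ge\beta/2$. Note that $\int F\,dx=1$ for every $t$, and that
\begin{equation}\label{sym}
Z(t+\pi/2,\mathsf Ox)=Z(t,x).
\end{equation}

\begin{lemma}\label{block}
There are $\ell,\kappa>0$ such that for every $p\in\N$ and every $V\in T_p\N$ with $|V|\le\ell$, the map $U_{p,V}=\exp_p(ZV)$ satisfies, for all $t$,
\[
\int_{\R^d}|\Res(U_{p,V})(t,x)|\,dx\le|V|-\kappa|V|^3 .
\]
\end{lemma}

\begin{proof}
Write $V=se$ with $|e|=1$ and $s\ge0$, and put $\xi=Ze$ and $U=U_{p,V}$. Off $\Sigma$ we have $Z=\phi$. There $U$ is independent of $t$ and takes its values in a geodesic, so $|\Res(U)|=s\beta=sF$ exactly.

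Trivialize $U^*T\N$ by parallel transport along the geodesics from $p$. In this frame $g$ and $J$ are constant. The Jacobi equation and the formula for a connection in the radial gauge give, for $\partial_\mu=\partial_t$ or $\partial_i$,
\[
\partial_\mu U=s\,\partial_\mu\xi-\frac{s^3}6R(\partial_\mu\xi,\xi)\xi+O(s^4),\qquad
\nabla_\mu=\partial_\mu+\frac{s^2}2R(\xi,\partial_\mu\xi)+O(s^3).
\]
The remainders are uniform in $p$ and $e$, together with their derivatives. By \eqref{F}, $\Res(U)=-sFe+s^3\Res_3+O(s^4)$, where
\[
\Res_3=-\frac16\partial_i\big(R(\partial_i\xi,\xi)\xi\big)+\frac12R(\xi,\partial_i\xi)\partial_i\xi-\frac16JR(\partial_t\xi,\xi)\xi .
\]
Each of the three curvature expressions vanishes off $\Sigma$. On $\Sigma$, $F$ has a positive lower bound, so $|\Res(U)|=sF-s^3\ip{\Res_3}{e}+O(s^4)$ there. Therefore
\begin{equation}\label{cost}
\int|\Res(U)|\,dx=s-s^3\,\mathcal I(t)+O(s^4),\qquad \mathcal I(t)=\int\ip{\Res_3}{e}\,dx .
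\end{equation}

The first term of $\Res_3$ integrates to zero. For the other two we use
\[
\ip{R(z_1e,z_2e)z_3e}{z_4e}=H(e)\operatorname{Im}(\bar z_1z_2)\operatorname{Im}(\bar z_4z_3),
\]
which yields
\[
\mathcal I(t)=H(e)\int\frac12\big(a|\nabla b|^2-b\,\nabla a\cdot\nabla b\big)+\frac16\big(a^2\partial_tb-ab\,\partial_ta\big)\,dx .
\]
This is a trigonometric polynomial of degree at most three. By \eqref{sym} it has period $\pi/2$, so it is constant and equals its time mean.

Denote by $\overline{\int}$ the time mean of the integral in $x$. Integrating by parts in $t$, using $\partial_ta=-\Delta b$, and then integrating by parts in $x$, we find
\[
\frac16\overline{\int}\big(a^2\partial_tb-ab\,\partial_ta\big)=\frac12\overline{\int}ab\,\Delta b
=-\frac12\overline{\int}\big(a|\nabla b|^2+b\,\nabla a\cdot\nabla b\big).
\]
The terms $a|\nabla b|^2$ cancel. Since $\Delta a=\partial_tb-F$, what remains is
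\[
\mathcal I=-H(e)\overline{\int}b\,\nabla a\cdot\nabla b=\frac{H(e)}2\overline{\int}b^2\Delta a=-\frac{H(e)}2\overline{\int}Fb^2 .
\]
This is positive, uniformly in $p$ and $e$. The lemma follows from \eqref{cost}.
\end{proof}

\begin{remark}\label{static}
The dependence on time is essential. Let $U$ be a smooth map from $\R^d$ into a Hadamard manifold, with $U=\exp_p(GV)$ for large $|x|$. Let $\mathsf b$ be the Busemann function whose gradient at $p$ is $V/|V|$. By convexity $\Delta(\mathsf b\circ U)\ge-|\tau(U)|$, and the integral of the left side is $-|V|$. Hence $\int|\tau(U)|\ge|V|$.
\end{remark}

\subsection{Reducing the Residual}

\begin{lemma}\label{step}
There is $\kappa_1\in(0,1)$, depending only on $\N$ and $d$, with the following property. Let $u:(0,\infty)\times\T\to\N$ be smooth, let $\zeta\in C_c^\infty((0,\infty);[0,1])$, and let $\delta>0$. Then there is a smooth map $u'$, equal to $u$ for $t\notin\operatorname{supp}\zeta$, such that at every time
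\begin{gather*}
\|\Res(u')\|_1\le(1-\kappa_1\zeta)\|\Res(u)\|_1+\delta,\\
\|\nabla u'-\nabla u\|_2^2\le C\zeta\|\Res(u)\|_1+\delta,\qquad\|u'-u\|_2\le\delta .
\end{gather*}
\end{lemma}

\begin{proof}
\textbf{Step 1: The Perturbation.}
Let $f=|\Res(u)|$ and fix a small $\sigma>0$. Take a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. Set
\[
V=-\ell\,\chi\Big(\frac{\zeta f}{\sigma}\Big)\frac{\Res(u)}{f},\qquad
\alpha=c_1(\zeta^2f^2+\sigma^2)^{1/2},\qquad c_1=\frac1{2\ell\max\beta}.
\]
Then $V$ is a smooth vector field along $u$. The function $\alpha$ is smooth, and it is bounded above and away from zero. Moreover
\begin{equation}\label{alpha}
\alpha|V|\max\beta\le f/\sqrt2,\qquad \alpha|V|^3\ge c_1\ell^3(\zeta f-2\sigma).
\end{equation}

Divide $\T$ into cubes $Q$ of side $h$ and center $x_Q$. A subscript $Q$ will denote the value at $(t,x_Q)$. In the rest of the proof the symbols $O$ and $o$ refer to $h\to0$. They may depend on $u,\zeta,\sigma$, and they are uniform in $Q$ and in $t\in\operatorname{supp}\zeta$.

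Define $r(t)$ and $\Theta(t)$ by
\[
r^{d-2}=\alpha_Qh^d,\qquad \Theta(t)=\int_1^tr^{-2}\,dt'.
\]
Then $r=o(h)$ and $\partial_tr=O(r)$. For $x\in Q$ and $y=x-x_Q$, let
\[
W(t,x)=Z\Big(\Theta,\frac yr\Big)-\Big(\frac rh\Big)^{d-2}\phi\Big(\frac yh\Big).
\]
The two terms cancel for $|y|\ge h/2$, so $W$ is a smooth function of $(t,x)\in(0,\infty)\times\T$. We define
\[
u'(t,x)=\Phi(t,x,W(t,x)),\qquad\Phi(t,x,z)=\exp_{u(t,x)}\big(zV(t,x)\big).
\]

\textbf{Step 2: Attaining Bounds.}
We have $|W|\le Cr^{d-2}(r+|y|)^{2-d}$ and $|\nabla W|\le Cr^{d-2}(r+|y|)^{1-d}$. Hence
\begin{equation}\label{W}
\int_Q|W|+|W|^2+|\nabla W|=O(h^{d+1}),\qquad\int_Q|\nabla W|^2\le C\alpha_Qh^d .
\end{equation}
Also $|u'-u|\le C|W|$ and $|\nabla u'-\nabla u|\le C|\nabla W|+O(|W|)$. Summing over the cubes gives
\begin{equation}\label{incr}
\|u'-u\|_2=o(1),\qquad\|\nabla u'-\nabla u\|_2^2\le C(\zeta\|f\|_1+\sigma)+o(1).
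\end{equation}

\textbf{Step 3: The New Residual.}
Let $\Res_0(t,x)$ be the residual at $(t,x)$ of the map $(t',x')\mapsto\Phi(t,x,W(t',x'))$, in which $u$ and $V$ are frozen. Since $\Phi$ is smooth and $\Phi(\cdot,\cdot,0)=u$, the chain rule gives, in $\R^L$,
\begin{equation}\label{chain}
\Res(u')=\Res_0+\Res(u)+O(|W|+|\nabla W|).
\end{equation}

Consider first the region $|y|\ge r/2$. There $W=r^{d-2}\big(G(y)-h^{2-d}\phi(y/h)\big)$ is real, with $\Delta W=\alpha_Q\beta(y/h)$ and $\partial_tW=O(|W|)$. For real $z$, the curve $z\mapsto\Phi(t,x,z)$ is a geodesic with velocity $V+O(|z|)$. Therefore
\[
\Res_0=\alpha_Q\beta(y/h)V+O(|W|).
\]
The vector $V$ is a nonpositive multiple of $\Res(u)$. For small $h$ we have $\alpha_Q\le\sqrt2\,\alpha$ on $Q$, so \eqref{alpha} shows that
\[
|\Res(u)+\alpha_Q\beta(y/h)V|=f-\alpha_Q\beta(y/h)|V| .
\]
The ball $|y|<r/2$ has volume $o(h^d)$. From \eqref{W} and \eqref{chain} we obtain
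\begin{equation}\label{out}
\int_{Q\cap\{|y|\ge r/2\}}|\Res(u')|\le\int_Qf-\alpha_Q|V_Q|h^d+o(h^d).
\end{equation}

Now let $|y|<r/2$. The second term of $W$ is $-\alpha_Qh^2\phi(y/h)$. It is $O(h^2)$, its gradient is $O(h)$ and its Laplacian is $O(1)$. Also $\partial_tW=r^{-2}(\partial_tZ)(\Theta,y/r)+O(1)$, and $(u,V)=(u_Q,V_Q)+O(r)$. It follows that
\[
\Res(u')=r^{-2}\,\Res(U_{u_Q,V_Q})\Big(\Theta,\frac yr\Big)+o(r^{-2}).
\]
Since $r^{d-2}=\alpha_Qh^d$, Lemma \ref{block} gives
\begin{equation}\label{in}
\int_{|y|<r/2}|\Res(u')|\le\alpha_Q\big(|V_Q|-\kappa|V_Q|^3\big)h^d+o(h^d).
\end{equation}

Add \eqref{out} and \eqref{in}, sum over $Q$, and use \eqref{alpha}:
\[
\|\Res(u')\|_1\le\|f\|_1-\kappa\int\alpha|V|^3+o(1)\le(1-\kappa c_1\ell^3\zeta)\|f\|_1+C\sigma+o(1).
\]
Take $\kappa_1=\min(\kappa c_1\ell^3,1/2)$. Choosing first $\sigma$ and then $h$ small, the lemma follows from this and \eqref{incr}.
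\end{proof}

\subsection{Convergence of the Iteration}

\begin{proof}[Proof of Theorem \ref{hprin}]
Let $I_j=[2^{-j},2^j]$ for $j\ge0$. Choose cutoffs $\zeta_j$ equal to $1$ on $I_j$ and supported in the interior of $I_{j+1}$. Put $q=1-\kappa_1$ and
\[
\delta_j=c_2\,q^j\min_{I_{j+1}}\theta^2,
\]
where $c_2>0$ is small. Starting from $u^0=v$, define $u^{j+1}$ by applying Lemma \ref{step} to $u^j$, $\zeta_j$ and $\delta_j$.

Fix $t>0$, and let $k$ be the first index with $t\in I_{k+1}$. Then $u^k=v$ near time $t$, and $\zeta_j(t)=1$ for $j>k$. Write $\vartheta=c_2\theta(t)^2$, so that $\delta_{k+n}\le\vartheta q^n$. By induction on $n\ge1$,
\[
\|\Res(u^{k+n})(t)\|_1\le q^{n-1}\big(\|\Res(v)(t)\|_1+n\vartheta\big).
\]
The other two bounds of Lemma \ref{step} now give, at time $t$,
\[
\sum_j\|\nabla u^{j+1}-\nabla u^j\|_2\le C\big(\|\Res(v)\|_1^{1/2}+\vartheta^{1/2}\big),\qquad
\sum_j\|u^{j+1}-u^j\|_2\le C\vartheta .
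\]
Both series converge uniformly on compact time intervals. So $u^j$ converges locally uniformly in $H^1$ to a map $u\in C((0,\infty);H^1(\T,\N))$, which has the stated bounds if $c_2$ is small enough. Each term of \eqref{weak} passes to the limit under this convergence, and $\Res(u^j)\to0$ in $L^1_{loc}$. Hence $u$ is a weak solution.
\end{proof}

\begin{corollary}\label{smoothdata}
If $d\ge3$ and $\N$ has negative holomorphic sectional curvature, then every smooth $u_0$ is the initial value of a weak solution in $C([0,\infty);H^1(\T,\N))$ with bounded energy.
\end{corollary}

\begin{proof}
Let $v(t)=\exp_{u_0}(\lambda(t)J\tau(u_0))$, where $\lambda$ is smooth, $\lambda(t)=t$ near $0$, and $\lambda$ is constant for $t\ge1$. Then $\Res(v)$ is bounded and vanishes at $t=0$. Apply Theorem \ref{hprin} with $\theta(t)=\min(t,1)$.
\end{proof}

\section{Finite Energy Data}\label{finite}

We return to the hypotheses of Theorem \ref{main}. What we need is a substitute for the map $v$ in the last proof.

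\begin{prop}\label{sub}
For every $u_0\in H^1(\T,\N)$ and $\delta>0$ there is a smooth map $v:(0,\infty)\times\T\to\N$ such that for all $t>0$,
\[
E[v(t)]\le E[u_0]+\delta,\qquad\|\Res(v)(t)\|_1\le CE[u_0]+\delta .
\]
Moreover $v(t)\to u_0$ in $H^1$ and $\|\Res(v)(t)\|_1\to0$ as $t\to0$.
\end{prop}

\subsection{The Averaged Discrete System}

Let $w=w^k$ and $h=h_k$ be as in Lemma \ref{approx}. Fix a smooth function $\epsilon:(0,\infty)\to(0,1]$ such that $\epsilon(t)$ and $\epsilon'(t)$ tend to $0$ as $t\to0$. We may take $\sup|\epsilon'|$ as small as we wish. We work on a compact time interval $I\subset(0,\infty)$ with $k$ large. In this subsection $o(1)$ denotes quantities that tend to zero as $k\to\infty$, uniformly on $I\times\T$, and the constants in $O(\cdot)$ depend only on $\N$ and $d$.

Let $\eta\ge0$ be smooth, supported in $[-1,1]^d$, with $\int\eta=1$. Let $\eta^\epsilon=\epsilon^{-d}\eta(\cdot/\epsilon)$. For a function $g$ on the grid, put
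\[
\br g=h^d\sum_y\eta^{\epsilon(t)}(x-y)\,g_y .
\]
Define $\br g_i$ and $\br g_{ii}$ in the same way, with $\partial_i\eta^\epsilon$ and $\partial_i^2\eta^\epsilon$ in place of $\eta^\epsilon$. Then $\br1=1+o(1)$ and $\br1_i=o(1)$.

Let $v^k(t,x)\in X$ be the unique minimizer of $p\mapsto\br{\dist(p,w)^2}$. We write $v$ for $v^k$ in this subsection. It is characterized by
\begin{equation}\label{center}
\br{\mathsf L}=0,\qquad \mathsf L_y=\log_{v(t,x)}w_y(t).
\end{equation}
From now on $\varrho$, $A$ and $B$ are evaluated at $(v(t,x),w_y(t))$. The operator $\A=\br A$ satisfies $\A\ge\br1I$, so $v$ is smooth by the implicit function theorem. It is equivariant, and so it descends to a map from $\T$ to $\N$.

Let $\av$ denote the mean over the grid points with $|y-x|_\infty\le2\epsilon$. For $M\ge0$ define
\[
\bar m=(\av m^2)^{1/2},\qquad\bar m_M=\big(\av(m^21_{\{m>M\}})\big)^{1/2},\qquad
\Err=\bar m\,\big(\epsilon M^2+|\epsilon'|+\bar m_M\big).
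\]
By conservation of energy, $\bar m$ is bounded on $I\times\T$ uniformly in $k$.

\subsubsection*{Observations}

(1) We have
\begin{equation}\label{poincare}
\av\varrho^2\le C\epsilon^2\bar m^2 .
\end{equation}
To see this, join pairs of points in the averaging cube by grid paths, changing one coordinate at a time. By the Cauchy--Schwarz inequality, the mean of $\dist(w_y,w_{y'})^2$ over all pairs is at most $C\epsilon^2\bar m^2$. Choose $y'$ for which the mean over $y$ has the same bound. By minimality, $\br{\varrho^2}\le\br{\dist(w_{y'},w)^2}\le C\epsilon^2\bar m^2$. So $\dist(v,w_{y'})\le C\epsilon\bar m$, and \eqref{poincare} follows.

\medskip\noindent
(2) For $h\le\epsilon$, each of the quantities
\begin{equation}\label{three}
\min(1,\epsilon\bar m)\,\bar m^2,\qquad\av\big(\min(1,\varrho+hm)\,m^2\big),\qquad\epsilon^{-1}\av(\hat\varrho^{\,2}m)
\end{equation}
is $O(\Err)$. For the first, use $\bar m^2\le M^2+\bar m_M^2$ and $\bar m_M\le\bar m$. For the second, separate the points where $m\le M$ from the others and use \eqref{poincare}. In the third, the points where $m>M$ contribute at most $C\bar m\,\bar m_M$. The others contribute at most
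\[
CM\bar m\min(1,\epsilon\bar m)\le C(M^2+\bar m^2)\min(1,\epsilon\bar m)=O(\Err).
\]

\begin{lemma}\label{averaged}
The quantities $\partial_tv$, $\nabla v$ and $\tau(v)$ are bounded on $I\times\T$ uniformly in $k$. For every $t\in I$ and $M\ge0$,
\[
\|\nabla v\|_2\le\|m\|_2+o(1),\qquad
\|\Res(v)\|_1\le C\|m\|_2\big(\epsilon M^2+|\epsilon'|+\|m1_{\{m>M\}}\|_2\big)+o(1).
\]
The terms $o(1)$ do not depend on $M$.
\end{lemma}

\begin{proof}
We differentiate \eqref{center} three times over, once for each of the quantities in the statement.

\medskip\noindent\emph{The gradient.} We have $\A\,\partial_iv=\br{\mathsf L}_i$. Replace $\partial_i\eta^\epsilon$ by a difference quotient and sum by parts. By \eqref{poincare} the error is $o(1)$, so
\[
\A\,\partial_iv=\br{h^{-1}(\mathsf L_{y+he_i}-\mathsf L_y)}+o(1).
\]
Since $|B|\le1$, the difference quotient has length at most $m_{y,i}$. With $|\xi|_\A^2=\ip{\A\xi}{\xi}$ we get
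\begin{equation}\label{grad}
|\partial_iv|\le|\partial_iv|_\A+o(1),\qquad|\partial_iv|_\A\le\br{m_{\cdot,i}}+o(1)\le C\bar m+o(1).
\end{equation}
Jensen's inequality gives the bound on $\|\nabla v\|_2$.

\medskip\noindent\emph{The tension field.} A second differentiation gives
\begin{equation}\label{second}
\A\,\tau(v)=\sum_i\Big(\br{\mathsf L}_{ii}-2\br A_i\,\partial_iv-\br{\nabla_{\partial_iv}A}\,\partial_iv\Big).
\end{equation}
Let $T=\br{B\tau}$. Summing by parts as before, $\sum_i\br{\mathsf L}_{ii}=\br{\Delta^h\mathsf L}+o(1)$, where $\Delta^h$ is the discrete Laplacian in $y$. Expand $\mathsf L$ to second order along the edges at $w_y$. The first order terms of $\Delta^h\mathsf L_y$ add up to $B\tau_y$. On an edge issuing from $w_y$ in a positive direction we have $\hat\varrho\le\min(1,\varrho_y+hm_y)$. So \eqref{d2} and \eqref{three} give
\[
\sum_i\br{\mathsf L}_{ii}=T+O(\Err)+o(1).
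\]
Next, by \eqref{d1} and \eqref{poincare},
\[
|\br A_i|\le|\br{A-I}_i|+o(1)\le C\epsilon^{-1}\av(\varrho\hat\varrho)+o(1)\le C\bar m\min(1,\epsilon\bar m)+o(1).
\]
Hence the middle term of \eqref{second} is $O(\Err)+o(1)$.

For the last term, let $\xi=\partial_iv$ and $\omega=\A^{-1}\br{\nabla_\xi A}\xi$. The first bound in \eqref{d3} gives $|\omega|\le C\epsilon\bar m^3+o(1)$. The second, with the Cauchy--Schwarz inequality, gives
\[
|\omega|_\A^2=\br{\ip{(\nabla_\xi A)\xi}{\omega}}\le C\big(|\xi|_\A^2|\omega|+|\xi|\,|\xi|_\A|\omega|_\A\big).
\]
By \eqref{grad}, this implies $|\omega|\le C\bar m^2+o(1)$. The two bounds together show that $\omega=O(\Err)+o(1)$. We conclude that
\begin{equation}\label{tension}
\tau(v)=\A^{-1}T+O(\Err)+o(1).
\end{equation}

\medskip\noindent\emph{The time derivative.} By \eqref{ode} and \eqref{poincare},
\[
\A\,\partial_tv=\br{BJ\tau}+\epsilon'h^d\sum_y(\partial_\epsilon\eta^\epsilon)(x-y)\,\mathsf L_y=\br{BJ\tau}+O(|\epsilon'|\bar m).
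\]
Apply \eqref{sbp} with $S=BJ-JB$, regarded as a one-form in $q$ with values in $T_vX$. Since $J$ is parallel, Lemma \ref{distance} gives $|S|\le C\hat\varrho^{\,2}$ and $|\nabla S|\le C\hat\varrho$. By \eqref{three}, $\br{BJ\tau}=JT+O(\Err)$. Thus
\begin{equation}\label{time}
\partial_tv=\A^{-1}JT+O(\Err).
\end{equation}
Applying \eqref{sbp} with $S=B$ gives $|T|\le C\epsilon^{-1}\bar m+C\Err$. Taking $M=0$ in \eqref{tension} and \eqref{time}, we obtain the uniform bounds in the statement.

\medskip\noindent\emph{The residual.} By \eqref{tension} and \eqref{time},
\[
\Res(v)=(\A^{-1}+J\A^{-1}J)\,T+O(\Err)+o(1).
\]
The operator in front of $T$ vanishes when $\A=I$. By \eqref{d1} and \eqref{poincare}, its norm is at most $C\min(1,\epsilon^2\bar m^2)+o(1)$. Since
\[
\min(1,\epsilon^2\bar m^2)\,\epsilon^{-1}\bar m\le\min(1,\epsilon\bar m)\,\bar m^2,
\]
we arrive at $|\Res(v)|\le C\Err+o(1)$. Finally, integrate in $x$ and use $\|\bar m\|_2\le C\|m\|_2$ and $\|\bar m_M\|_2\le C\|m1_{\{m>M\}}\|_2$.
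\end{proof}

\subsection{Proof of Main Result}

\begin{proof}[Proof of Proposition \ref{sub}]
\textbf{Step 1: Convergence of the Averages.}
Regard the maps $v^k$ as maps into $\N\subset\R^L$. By Lemma \ref{averaged}, $\partial_tv^k$ and $\Delta v^k$ are bounded on compact time intervals. So $v^k$ is bounded in $C^{1,1/2}$ in $x$ and is uniformly Lipschitz in $t$ there. Along a subsequence, $v^k$ and $\nabla v^k$ converge locally uniformly to a map $v^\infty$ and its gradient, while $\partial_tv^k$ and $\Delta v^k$ converge weakly-$*$ in $L^\infty_{loc}$. By \eqref{res}, $\Res(v^k)$ converges weakly-$*$ to $\Res(v^\infty)$.

We get $E[v^\infty(t)]\le E[u_0]$ for all $t$. For the residual, we integrate the bound of Lemma \ref{averaged} over arbitrary measurable subsets of $I$, and use weak lower semicontinuity and Fatou's lemma. The choice $M=0$ gives
\[
\|\Res(v^\infty)(t)\|_1\le C\|\nabla u_0\|_2\big(|\epsilon'(t)|+\|\nabla u_0\|_2\big)\quad\text{for a.e. }t .
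\]
The choice $M=\epsilon(t)^{-1/4}$, together with Lemma \ref{approx}(3), gives
\[
\operatorname*{ess\,sup}_{0<t<t_0}\|\Res(v^\infty)(t)\|_1\to0\quad\text{as }t_0\to0 .
\]

\textbf{Step 2: The Initial Value.}
By \eqref{poincare}, $|v^k-\br{\iota w^k}|\le C\epsilon\bar m+o(1)$. For smooth $\varphi$, the integrals of $\varphi\br{\iota w^k}$ and $\varphi\,\iota w^k$ differ by $O(\epsilon\|\varphi\|_{C^1})+o(1)$. Lemma \ref{approx}(2) now shows that $v^\infty(t)\to u_0$ in distributions as $t\to0$. Since $E[v^\infty(t)]\le E[u_0]$, the convergence is strong in $H^1$.

\medskip\noindent\textbf{Step 3: Smoothing.}
Let $\{\chi_j\}_{j\in\Z}$ be a partition of unity subordinate to the intervals $(2^{j-1},2^{j+1})$. Let $\varphi_j$ be nonnegative space-time mollifiers of radius $\sigma_j\le2^{j-2}$, and let $\Pi$ be the nearest point projection onto $\N$. Set
\[
z=\sum_j\chi_j(t)\,(v^\infty*\varphi_j),\qquad v=\Pi(z).
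\]
On a compact time interval, as the radii tend to zero, $z\to v^\infty$ and $\nabla z\to\nabla v^\infty$ uniformly, while $\Delta z$ and $\partial_tz$ remain bounded. On $\N$ we have $D\Pi=P$, and $D^2\Pi$ maps pairs of tangent vectors to normal vectors. Hence
\[
\Res(v)-P(v^\infty)\Delta z-\JJ(v^\infty)\partial_tz\to0
\]
uniformly. The coefficients $P(v^\infty)$ and $\JJ(v^\infty)$ are continuous, and $\sum\chi_j'=0$. It follows that
\[
\Res(v)-\sum_j\chi_j\,\big(\Res(v^\infty)*\varphi_j\big)\to0
\]
uniformly as well. Choose the $\sigma_j$ so that this difference, and the $H^1$ norm of $v(t)-v^\infty(t)$, are at most $\delta'\min(t,1)$. If $\delta'$ and $\sup|\epsilon'|$ are small enough, Steps 1 and 2 give all the assertions of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\delta'>0$ be small and let $v$ be given by Proposition \ref{sub} with $\delta'$ in place of $\delta$. Apply Theorem \ref{hprin} with $\theta(t)=\delta''\min(t,1)$, where $0<\delta''\le\delta'$. The resulting weak solution $u$ lies in $C((0,\infty);H^1)$. Since $\theta(t)$ and $\|\Res(v)(t)\|_1$ tend to zero with $t$, we have $u(t)\to u_0$ in $H^1$. Furthermore
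\[
E[u(t)]\le C\big(E[v(t)]+\|\Res(v)(t)\|_1+\theta(t)^2\big)\le CE[u_0]+C\delta',
\]
which is the required bound for small $\delta'$.

It remains to show that there are infinitely many such solutions. Let $Y$ be a smooth vector field along $v$ with compact support in time and $Y(1,\cdot)\not\equiv0$. For small $s\ge0$, the maps $v_s=\exp_v(sY)$ agree with $v$ near $t=0$, and they satisfy the bounds of Proposition \ref{sub} with $2\delta'$. The argument above therefore applies to each $v_s$. As $\delta''$ is arbitrary, every $v_s(1)$ is an $L^2$ limit of values $u(1)$ of solutions with the required properties. The maps $v_s(1)$ are distinct, so the set of these solutions is infinite.
\end{proof}

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{distance}]
Let $\Lambda=\varrho^2/2$. This is a smooth function on $X\times X$, with $\nabla_p\Lambda=-\log_pq$. All local bounds are uniform because $\N$ is compact. The inequalities $I\le A\le C(1+\varrho)I$ and $|B|\le1$ follow from the Hessian and Rauch comparison theorems.

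In normal coordinates centered at $p$, the function $\Lambda(p',q')$ equals $\frac12|p'-q'|^2$ up to terms of order four, and $g$ and $J$ are constant up to terms of order two. This gives all the assertions for $\varrho\le1$. It remains to prove \eqref{d2} and \eqref{d3} for $\varrho\ge1$.

\medskip\noindent\emph{A formula for the third derivative.}
Let $\gamma:[0,1]\to X$ be the geodesic from $p$ to $q$, and let $\K=-R(\cdot,\gamma')\gamma'\ge0$. Identify a tangent vector to $X\times X$ at $(p,q)$ with the Jacobi field having those end values. Then
\[
\nabla^2\Lambda(Y_1,Y_2)=\int_0^1\ip{Y_1'}{Y_2'}+\ip{\K Y_1}{Y_2}\,ds .
\]
Vary $\gamma$ through geodesics, with variation field $Y_3$, and extend $Y_1,Y_2$ by parallel transport in the direction of the variation. The extended fields differ from the Jacobi fields with the same end values by first order terms that vanish at both ends. Such terms are orthogonal to Jacobi fields for the index form, so they do not affect the derivative. We obtain
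\begin{align*}
(\nabla_{Y_3}\nabla^2\Lambda)(Y_1,Y_2)=\int_0^1&\ip{R(Y_3,\gamma')Y_1}{Y_2'}+\ip{R(Y_3,\gamma')Y_2}{Y_1'}-\ip{(\nabla_{Y_3}R)(Y_1,\gamma')\gamma'}{Y_2}\\
&-\ip{R(Y_1,\gamma')Y_3'}{Y_2}-\ip{R(Y_2,\gamma')Y_3'}{Y_1}\,ds .
\end{align*}
In both cases of Theorem \ref{main},
\[
|R(Y,\gamma')|\le C|\K^{1/2}Y|,\qquad
|\ip{(\nabla_{Y_3}R)(Y_1,\gamma')\gamma'}{Y_2}|\le C|Y_3|\,|\K^{1/2}Y_1|\,|\K^{1/2}Y_2| .
\]
In case (a) this holds because only the components $Y^\perp$ normal to $\gamma'$ enter, and $|\K^{1/2}Y|$ is comparable to $\varrho|Y^\perp|$. In case (b), $\nabla R=0$, $R(Y,\gamma')=-\operatorname{ad}[Y,\gamma']$, and $\ip{\K Y}{Y}$ is comparable to $|[Y,\gamma']|^2$. Writing $\mu(Y)=|Y'|+|\K^{1/2}Y|$, we conclude that
\begin{equation}\label{third}
|(\nabla_{Y_3}\nabla^2\Lambda)(Y_1,Y_2)|\le C\int_0^1|Y_1|\mu(Y_2)\mu(Y_3)+|Y_2|\mu(Y_1)\mu(Y_3)+|Y_3|\mu(Y_1)\mu(Y_2)\,ds .
\end{equation}

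\medskip\noindent\emph{Proof of \eqref{d3}.}
If $Y(1)=0$, then $|Y(s)|\le(1-s)|Y(0)|$ because $|Y|$ is convex, and $\int_0^1\mu(Y)^2\le2|Y(0)|_A^2$. Apply \eqref{third} to three such fields. The Cauchy--Schwarz inequality gives the second bound in \eqref{d3}. It also gives the first, since $A\le C\varrho I$.

\medskip\noindent\emph{Proof of \eqref{d2}.}
Let $Y(0)=0$ and $|Y(1)|=1$. We claim that
\begin{equation}\label{mu}
\int_0^1\mu(Y)\,ds\le C,\qquad\mu(Y)(s)\le\frac C{1-s}.
\end{equation}
In case (a), the tangential part of $Y$ is linear in $s$, and comparison gives $|Y^\perp(s)|\le e^{-c\varrho(1-s)}$. Since $|Y''|\le C\varrho^2|Y^\perp|$, interpolation on intervals of length $1/\varrho$ gives $\mu(Y)\le C(1+\varrho e^{-c\varrho(1-s)})$. In case (b), $\K$ is parallel. The component of $Y$ in the eigenspace with eigenvalue $\nu^2$ is proportional to $\sinh(\nu s)/\sinh\nu$, or to $s$ if $\nu=0$. So $\mu(Y)\le C\sum_\nu(1+\nu e^{-\nu(1-s)})$. Both bounds imply \eqref{mu}.

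Now let $|Y_3(0)|=1$ and $Y_3(1)=0$. Then $|Y_3|\le1-s$, and $Y_3$ satisfies \eqref{mu} with $s$ and $1-s$ interchanged. By \eqref{third},
\[
|(\nabla_{Y_3}\nabla^2\Lambda)(Y,Y)|\le C\int_0^1(1-s)\mu(Y)^2+\mu(Y)\mu(Y_3)\,ds\le C .
\]
The last inequality holds because $(1-s)\mu(Y)$ is bounded, $\mu(Y)$ is bounded on $[0,1/2]$, and $\mu(Y_3)$ is bounded on $[1/2,1]$. Polarizing in $Y$ shows that $\nabla_p\nabla_q^2\Lambda$ is bounded. Derivatives in the two factors commute, so this tensor is $-\nabla_qB$.
\end{proof}

\end{document}
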